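\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{{\bm{k}}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\co}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\iso}{\cong}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\CH}{\mathrm{CH}}
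\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\begin{document}
\title[Quadratic cycles in odd dimension]{Intersections of quadratic cycles for formal modules of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Li computed the intersection number of two quadratic cycles in the deformation space of a one-dimensional formal module of height $2h$. Over a local field of positive characteristic we extend their formula to every odd dimension $2n+1$, where it acquires the factor $\binom{h-1}{n}$, and to local shtukas with several legs.
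\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The intersection formula of Howard and Li \cite[Theorem A]{HL} is a statement about formal modules of dimension one. When the base field has positive characteristic, we extend it to every dimension in which the two cycles have complementary dimension. The argument also applies to local shtukas with several legs, whose intersection numbers are related to higher derivatives of orbital integrals.

\subsection{An intersection problem}

Let $F=\F_q((\pi))$, let $\kk$ be an algebraic closure of $\F_q$, and put $\breve F=\kk((\pi))$. Let $K_1$ and $K_2$ be separable quadratic field extensions of $F$. They may be equal, they may both be ramified, and $q$ may be even.

Let $\mathscr G$ be a strict $\pi$-divisible $\co_F$-module over $\kk$ of height $2h$, with Rapoport--Zink space $X$. Embeddings
\[
\Phi_i:K_i\to \End_{\co_F}(\mathscr G)\otimes F \qquad (i=1,2)
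\]
determine morphisms $Y_i\to X$, where $Y_i$ classifies the modules on which $\co_{K_i}$ acts with a prescribed signature $(d',d'')$. Here $d'+d''=\dim\mathscr G$, and for ramified $K_i$ we use the splitting model of \cite{PR}. The three spaces are formally smooth over $\kk$, and
\[
\dim Y_1+\dim Y_2-\dim X=1-(d'-d'')^2 .
\]
We therefore assume that $\mathscr G$ has dimension $2n+1$, with $0\le n\le h-1$, and use the signature $(n+1,n)$. Put $Z=Y_1\times_XY_2$. When $\pi^\Z\backslash Z$ is a proper scheme, define
\begin{equation}\label{intro I}
I(\Phi_1,\Phi_2)=\frac1{2h}\sum_j(-1)^j\chi\big(\pi^\Z\backslash Z,\ \Tor_j^{\co_X}(\co_{Y_1},\co_{Y_2})\big).
\end{equation}
The factor $1/2h$ averages over the heights of quasi-isogenies. If $n=0$ and $\mathscr G$ is formal, this is the length computed in \cite{HL}; see \S\ref{ss:proofA}.

\subsection{Invariant polynomials}

Choose a generator $x_i$ of the $\co_F$-algebra $\co_{K_i}$, with trace $a_i$ and norm $b_i$, and write $\bar x_i=a_i-x_i$. Identifying $x_i$ with its image under $\Phi_i$, put
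\begin{equation}\label{wz}
w=x_1x_2+\bar x_2\bar x_1,\qquad z=x_1x_2-x_2x_1 .
\end{equation}
Then $z^2=m(w)$, where
\begin{equation}\label{m}
m(T)=T^2-a_1a_2T+(a_1^2-2b_1)b_2+(a_2^2-2b_2)b_1 .
\end{equation}
The characteristic polynomial of $w$ on the isocrystal of $\mathscr G$ is the square of a monic polynomial $P\in F[T]$ of degree $h$. An affine change of variable carries $P$ to the invariant polynomial $\Inv_{(\Phi_1,\Phi_2)}$ of Howard and Li \cite[\S 2.4]{HL}. The pair is regular semisimple in their sense exactly when $P$ is separable and prime to $m$. We then call $P$ \emph{regular semisimple}, and put $L=F[T]/(P)$.

\subsection{The intersection formula}

Fix $\co_F$-algebra embeddings $\Psi_i:\co_{K_i}\to M_{2h}(\co_F)$. As in \cite{HL}, for $g\in\GL_{2h}(\co_F)$ put
\[
R(g)=\Res\big(\Inv_{(\Phi_1,\Phi_2)},\Inv_{(\Psi_1,g\Psi_2g^{-1})}\big),\qquad |R(g)|=|R(g)^2|^{1/2}.
\]
Let $d_i$ generate the discriminant of $K_i/F$, give $\GL_{2h}(\co_F)$ volume one, and put
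\[
c(0)=\frac{\#\GL_{2h}(\co_F/\pi)}{\#\GL_h(\co_{K_1}/\pi)\cdot\#\GL_h(\co_{K_2}/\pi)} .
\]

\begin{bigtheorem}\label{thmA}
Let $\mathscr G$ have height $2h$ and dimension $2n+1$. If $(\Phi_1,\Phi_2)$ is regular semisimple and $L$ is a field, then $\pi^\Z\backslash Z$ is a projective scheme and
\[
I(\Phi_1,\Phi_2)=\binom{h-1}{n}\cdot c(0)\cdot|d_1d_2|^{-h^2/2}\int_{\GL_{2h}(\co_F)}\frac{dg}{|R(g)|}.
\]
\end{bigtheorem}

The hypothesis on $L$ is automatic if $\End_{\co_F}(\mathscr G)\otimes F$ is a division algebra, as it is in \cite{HL}. The case $n=0$ is the theorem of Howard and Li, which we use in the proof.

\subsection{Several legs and higher derivatives}

Let $P\in\co_F[T]$ be any regular semisimple polynomial of degree $h$, and let $\nn=(n_1,\dots,n_r)$ with $r\ge0$ and $0\le n_j\le h-1$. In \S\ref{s:local} we define an intersection number $I_\nn(P)$ on spaces of local shtukas with $r$ legs, of dimensions $2n_j+1$. It is a finite sum over the isogeny classes that carry a pair with polynomial $P$. Write $I^{(r)}(P)$ for this number when every $n_j$ is zero.

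Let $\Gamma\subset L^\times$ be generated by one uniformizer of each factor of $L$, let $w\in L$ be the class of $T$, and put $v=\ord_F\Res(P,m)$. If $K_1/F$ is unramified, put
\begin{equation}\label{orbital}
O(P,s)=\sum_{m(w)\Lambda\subset\Lambda'\subset\Lambda}(-1)^{\nu}q^{(v-2\nu)s},\qquad \nu=\mathrm{len}_{\co_F}(\Lambda/\Lambda').
\end{equation}
The sum is over $\Gamma$-orbits of pairs of $\co_F[w]$-lattices in $L$. This is a symmetric normalization of the orbital integral of the unit function in \cite{HL}; see Appendix \ref{appendix}.

\begin{bigtheorem}\label{thmB}
Let $P\in\co_F[T]$ be regular semisimple.
\begin{enumerate}
\item For all $K_1$ and $K_2$,
\[
I_\nn(P)=\prod_{j=1}^r\binom{h-1}{n_j}\cdot I^{(r)}(P).
\]
\item If $K_1/F$ is unramified, then
\[
I^{(r)}(P)=\frac1{(\log q)^r}\,\frac{d^r}{ds^r}O(P,s)\Big|_{s=0}.
\]
\end{enumerate}
\end{bigtheorem}

Together the two parts give an arithmetic fundamental lemma for any number of legs of any odd dimensions.

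\subsection{Methods and earlier work}

The proof in \cite{HL}, like that of its predecessor \cite{Li1}, relies on Drinfeld level structures, and so on the hypothesis $n=0$. We instead put the pair into a Hitchin-type family over $\PP^1$. For a generic member of the family, the spectral curve has $h$ points above a leg, and $z$ degenerates at exactly one of them. A modification of dimension $2n+1$ consists of a modification of length one at that point and a choice of $n$ of the other $h-1$ points. This explains the binomial coefficient. The work lies in showing that the count survives specialization to a singular spectral curve.

The use of such families together with a Lefschetz formula is due to Yun and Zhang \cite{YZ}. Howard and Shnidman \cite{HSh} carried it out for two different quadratic extensions when $h=1$. We also borrow two ideas from Yun: comparing correspondences through their generic parts \cite{Yun1}, and moving the point of a Hecke modification along the curve \cite{Yun2}. The first step of our dimension estimate is a geometric form of the count of surjections familiar from random matrices, as in \cite{FW}.

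Work since \cite{HL} treats the arithmetic fundamental lemma for $h=2$ \cite{Li3} (following \cite{Li2}), non-basic isogeny classes \cite{LM1}, and inner forms \cite{LM2,HM}. In all of it the coweight is $(1,0,\dots,0)$, which is our case $n=0$. For $r=0$ and $r=1$, part (2) of Theorem \ref{thmB} recovers in positive characteristic the fundamental lemma for the unit function (due to Guo \cite{Guo} when $K_1=K_2$) and the arithmetic fundamental lemma formulated in \cite{Li1,HL}. Q.~Li has announced work on a higher derivative version, which presumably overlaps with part (2). The main contribution here is the case of higher dimension: Theorem \ref{thmA} and part (1) of Theorem \ref{thmB}.

\subsection{What is not proved}

We expect Theorem \ref{thmA} to hold unchanged over $p$-adic fields. We do not prove this, because our argument moves two legs independently along a global curve. Also, when $L$ is not a field, Theorem \ref{thmB} computes only the sum over isogeny classes and not its individual terms.

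\section{Invariants of a pair of embeddings}

We collect the algebra used later. The field $F$ plays no role until \S\ref{ss:frobenius}.

\subsection{The universal order}

Let $O$ be a commutative ring and $a_i,b_i\in O$. Put
\[
A=O\langle x_1,x_2\rangle/(x_1^2-a_1x_1+b_1,\ x_2^2-a_2x_2+b_2),
\]
and define $w$, $z$ and $m$ by \eqref{wz} and \eqref{m}. Expanding products shows that $w$ is central and that
\[
zx_i=\bar x_iz,\qquad z^2=m(w),\qquad \mathrm{disc}(m)=(a_1^2-4b_1)(a_2^2-4b_2);
\]
compare \cite[Proposition 2.4.2]{HL}. The ring $A$ is a quaternion algebra over the polynomial ring $O[w]$, with basis $1,x_1,x_2,x_1x_2$, with $\mathrm{Trd}(x_1x_2)=w$, and with reduced discriminant $m(w)$. It is therefore Azumaya wherever $z$ is invertible. In particular $z$ is never invertible on a module of odd dimension over a field. The quotient $A/(z)$ is commutative.

Suppose that $O[x_1]\iso O\times O$, and let $e=(1,0)$. Then $x_1-\bar x_1$ is a unit, and the identity $w-z=a_2\bar x_1+x_2(x_1-\bar x_1)$ can be solved for $x_2$. This gives
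\begin{equation}\label{eichler}
A=O[w]\langle e,z\rangle/\big(e^2=e,\ ze=(1-e)z,\ z^2=m(w)\big).
\end{equation}

\subsection{Frobenius structures}\label{ss:frobenius}

Now let $O=\co_F$. A change of the generators $x_i$ alters $w$ by an invertible affine transformation over $\co_F$, and has no effect on our theorems. By Krasner's lemma we may thus assume that $a_i,b_i\in\F_q[\pi]$. If $K_1$ is unramified we take $x_1\in\F_{q^2}$.

Fix a regular semisimple $P\in\co_F[T]$. Put $A_P=A/(P(w))$ and $B=A_P\otimes F$, a quaternion algebra over $L$. With $\breve L=L\otimes_F\breve F$ we have $B\otimes_F\breve F\iso M_2(\breve L)$, which acts on $N=\breve L^2$.

Let $\sigma$ be the $q$-Frobenius of $\kk$. A \emph{Frobenius structure} is a $\sigma$-semilinear bijection $\beta$ of $N$ commuting with $B$. Every isocrystal with a pair of embeddings of polynomial $P$ has the form $(N,\beta)$. Frobenius structures form a torsor under $\breve L^\times$. Their isomorphism classes form a torsor under $\breve L^\times/(\sigma-1)$, which the valuations identify with a product of copies of $\Z$, one for each factor of $L$. Multiplying $\beta$ by $\lambda$ adds $2\,\ord\,\mathrm{Nm}(\lambda)$ to its \emph{degree} $\ord\det\beta$.

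\section{Intersections in spaces of local shtukas}\label{s:local}

We define $I_\nn(P)$, and show that it depends only on a scheme and a class in its Grothendieck group.

\subsection{The cycles}\label{ss:cycles}

Fix $\nn$ and $\beta$. For a $\kk$-algebra $S$, a \emph{lattice} is a finite projective $S[[\pi]]$-submodule that spans $N\otimes_{\breve F}S((\pi))$. Using the $q$-Frobenius of $S$, each lattice $\Lambda$ has an image lattice $\beta(\Lambda)$.

An $S$-point of $X$ consists of nilpotent elements $\xi_1,\dots,\xi_r\in S$, called \emph{legs}, and a chain of lattices
\[
\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_r=\beta(\Lambda_0)
\]
such that $\Lambda_{j-1}/\Lambda_j$ is locally free of rank $2n_j+1$ over $S$ and killed by $\pi-\xi_j$.

An $S$-point of $Y_i$ is such a chain of $\co_{K_i}$-stable lattices, together with the following data for each $j$:
\begin{itemize}
\item an $\F_q$-algebra map $\iota_j:\co_{K_i}\to S$ with $\iota_j(\pi)=\xi_j$;
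\item an $\co_{K_i}$-stable lattice $\Lambda_{j-1}\supset\Lambda_j'\supset\Lambda_j$ whose two quotients are locally free of ranks $n_j+1$ and $n_j$, with $\co_{K_i}$ acting on them through $\iota_j$ and its Galois conjugate, respectively.
\end{itemize}
The map $Y_i\to X$ is proper. It is a closed immersion if $K_i$ is unramified or all $n_j=0$. Put $Z(\beta)=Z=Y_1\times_XY_2$. The group $L^\times$ acts on all these spaces. For $r=1$, the Dieudonn\'e theory of \cite{HS} and the rigidity of quasi-isogenies identify them with the spaces of the introduction.

The lift of $\beta(\Lambda_0)$ to a square-zero thickening of $S$ does not depend on the lift of $\Lambda_0$. Consequently:
\begin{equation}\label{rigidity}
\parbox{0.8\textwidth}{to lift a point of $X$, $Y_i$ or $Z$ is to lift its legs and its chain of modifications, starting upwards from a fixed $\Lambda_r$.}
\end{equation}
The upward modifications of a fixed lattice are parametrized by towers of Grassmannian bundles over the legs. So $X$ and $Y_i$ are formally smooth, with tangent bundles $\cT_X$ and $\cT_{Y_i}$ of ranks
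\[
\sum_j\big(1+(2n_j+1)(2h-2n_j-1)\big)\quad\text{and}\quad\sum_j\big(1+(n_j+1)(h-n_j-1)+n_j(h-n_j)\big).
\]
The first number is twice the second. On $Z$ we put $\cT=\cT_{Y_1}+\cT_{Y_2}-\cT_X$, a class of rank zero in $K$-theory.

\subsection{The intersection number}

\begin{lemma}\label{lem:bounded}
The space $Z(\beta)$ is empty for all but finitely many classes $\beta$. Its reduced subspace is locally of finite type, and has proper quotient by $\Gamma$.
\end{lemma}

\begin{proof}
Let $N_0=\co_{\breve L}^2$, and choose $j$ with $\pi^jM_2(\co_{\breve L})\subset A_P\otimes\co_{\breve F}$. At a geometric point of $Z$ the lattice $\Lambda_0$ is $A_P$-stable, so it lies between $\pi^j\gamma N_0$ and $\gamma N_0$ for some $\gamma\in\breve L^\times$. Write $\beta=\lambda\beta_0$ with $\beta_0$ fixed. Since $\pi^r\Lambda_0\subset\beta(\Lambda_0)\subset\Lambda_0$, the valuations of $\lambda\sigma(\gamma)\gamma^{-1}$ are bounded. This bounds the class of $\lambda$. For fixed $\lambda$, it bounds the valuations of $\gamma$ modulo those of $\Gamma$.
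\end{proof}

Trivializing $\Lambda_0$ locally trivializes $\Lambda_r$. By \eqref{rigidity} this gives formally \'etale maps from open subsets of $X$ and $Y_i$ to the smooth towers of Grassmannian bundles. Hence the completions of $X$ and $Y_i$ along the images of $Z_{\mathrm{red}}$ are, \'etale locally, completions of smooth schemes along closed subschemes. In particular they are locally noetherian. We will see in Proposition \ref{prop:uniformization} that $Z$ is a scheme and that $\Gamma\backslash Z$ is projective, so the following makes sense.

\begin{definition}
Summing over isomorphism classes of Frobenius structures, put
\[
I_\nn(P)=\sum_\beta\sum_j(-1)^j\chi\big(\Gamma\backslash Z(\beta),\ \Tor_j^{\co_X}(\co_{Y_1},\co_{Y_2})\big).
\]
\end{definition}

A projective scheme $W$ over $\kk$ has Fulton's canonical class $c_F(W)=c(\cT_{W'})\cap s(W,W')$. It is independent of the smooth ambient space $W'$ \cite[Example 4.2.6]{Ful}, and the proof of independence applies equally to a formally smooth formal ambient space. For $\cT\in K^0(W)$ put
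\[
\langle W,\cT\rangle=\int_Wc(\cT)^{-1}\cap c_F(W).
\]
Siebert's formula \cite[Theorem 4.6]{Sie} says that if $W$ has a perfect obstruction theory of virtual dimension zero with virtual tangent class $\cT$, then $\langle W,\cT\rangle$ is the degree of its virtual class. This number is multiplicative in finite \'etale covers.

Let $C$ be the normal cone of $Z$ in $Y_1\times Y_2$, embedded in the bundle $\cT_X|_Z$. The alternating sum of the Tor sheaves is the $K$-theoretic restriction of $\co_C$ to the zero section. As $\dim C=\mathrm{rank}\,\cT_X$, Riemann--Roch \cite[Theorem 18.3]{Ful} shows that its Euler characteristic on $\Gamma\backslash Z$ is $\int c(\cT_X)\cap s(C)$. Therefore
\begin{equation}\label{siebert}
I_\nn(P)=\sum_\beta\langle\Gamma\backslash Z(\beta),\cT\rangle .
\end{equation}

\begin{example}
Here is a check on the theorems, which is not used below. Let $r=1$ and let $K_1=K_2$ be unramified. Take a root $\alpha\in\co_F$ of $m$, and let $P$ be Eisenstein in $t=T-\alpha$. Then $\Gamma\backslash Z$ has two points. A deformation of either is a pair of monic divisors $f_0,f_1$ of $P|_{\pi=\xi}$, of degrees $n+1$ and $n$, with $f_1\mid f_0\mid tf_1$. This forces $f_0=tf_1$, $\xi=0$ and $f_1\mid t^{h-1}$. The resulting complete intersection has length $\binom{h-1}{n}$. On the other side, $O(P,s)=q^s-q^{-s}$.
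\end{example}

\subsection{Local constancy}

\begin{lemma}\label{lem:constant}
The spaces $Z(\beta)$, with their $\Gamma$-action and their class $\cT$, are unchanged up to isomorphism when $P$ is replaced by a sufficiently close polynomial. So are $v$ and $O(P,s)$.
\end{lemma}

\begin{proof}
Let $g\in1+\pi A_P$ and $x_2'=gx_2g^{-1}$. By Nakayama's lemma $x_1$ and $x_2'$ generate $A_P$. The new pair has $w'=\mathrm{Trd}(x_1x_2')\in L$. The differential of $g\mapsto w'$ at $1$ is $y\mapsto-\mathrm{Trd}(yz)$, which maps onto $L$ because $z\in B^\times$. So the elements $w'$ fill a neighborhood of $w$. Since $P$ is separable, their characteristic polynomials $P'$ fill a neighborhood of $P$.

For such $P'$ we may use the same $B$, $N$, $\Gamma$ and $\beta$, with $Y_2$ replaced by $gY_2$. In either intersection the lattices $\Lambda_j$ are $A_P$-stable, hence fixed by $g$. Applying $g$ to the intermediate lattices for $K_2$ gives the required isomorphism. Finally, for $w'$ near $w$ we have $\co_F[w']=\co_F[w]$, and $m(w')/m(w)$ is a unit of this ring.
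\end{proof}

\section{A global model}

Fix an integer $l_0\ge v+2h$, which will be chosen in \S\ref{ss:algebra} in terms of $v$ and $h$ alone. By Lemma \ref{lem:constant} we are free to move $P$ slightly. We use this to put it in a smooth proper family.

\subsection{Spreading out}

Let $\PP^1$ have coordinate $\pi$, and let $\cL=\co(D\infty)$ with $D>\deg a_i,\deg b_i$. The equation $x_i^2-a_ix_i+b_i=0$ defines a double cover $C_i\to\PP^1$ inside the total space of $\cL$, and $A$ extends to a sheaf of algebras on $\PP^1$. Let $\Xi$ consist of $\infty$ and the zeros of $\mathrm{disc}(m)$ other than $0$. Both $C_i$ are smooth away from $\Xi$, and \'etale away from $\Xi\cup\{0\}$.

Let $\mathcal A$ be the affine space of polynomials $T^h+P_1T^{h-1}+\dots+P_h$ with $P_j\in H^0(\PP^1,\cL^{2j})$. Each defines a \emph{spectral curve} in the total space of $\cL^2$, and a section $\Delta=\Res(P,m)$ of $\cL^{4h}$.

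\begin{lemma}\label{lem:global}
For $D$ large, there is a point of $\mathcal A(\F_q)$, as close to $P$ in $\co_F[T]$ as we like, such that
\begin{enumerate}
\item it is irreducible over $\kk(\pi)$;
\item $\Delta$ has no zero in $\Xi$;
\item $\Delta$ has more than $4hl_0$ simple zeros in $\PP^1(\kk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), require the polynomial to be Eisenstein at an auxiliary place. At a finite place in $\Xi$ the reduction of $m$ has a double root, so some residue $t$ is not a root, and we require congruence to $(T-t)^h$. At $\infty$ the reduction of $m$ is $T^2$, and we require $\deg P_h=2Dh$.

For (3), take a place of large degree at which $m$ splits, with uniformizer $\varpi$. Require congruence to $(T-\alpha-\varpi)(T-t)^{h-1}$ modulo $\varpi^2$, where $\alpha$ is a root of $m$ and $m(t)$ is a unit. For large $D$, the Chinese remainder theorem allows all these conditions together with a congruence at $0$.
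\end{proof}

From now on $P$ is this point. Choose $\xi_*\in\PP^1(\kk)$ outside $\Xi\cup\{0\}$, at which $\Delta\neq0$ and $P$ has distinct roots. Choose a connected \'etale neighborhood $U\to\mathcal A$ of $P$ over $\F_q$, with a rational point again called $P$, so small that:
\begin{itemize}
\item conditions (1)--(3) hold at every geometric point of $U$;
\item over $\kk$, the divisor of $\Delta$ in $\PP^1\times U$ is a disjoint union of pieces $\cD_\xi$, one through each zero $\xi$ of $\Delta$ at $P$, with $\cD_0$ defined over $\F_q$;
\item over $\kk$, these pieces avoid $\xi_*$, and the fiber of the spectral curve over $\xi_*$ is a disjoint union of $h$ sections.
\end{itemize}
Thus $\cD_0\to U$ is finite flat of degree $v$.

\subsection{The moduli space}

Consider vector bundles $M$ of rank $2h$ on $\PP^1$ with an action of $A$, which are locally free of rank $h$ over both $C_i$, and on which $z$ is generically invertible. Conjugation by $z$ shows that the characteristic polynomial of $w$ over $\co_{C_1}$ lies in $\mathcal A$. We have $\det z=\pm\Delta$. Let $\cM^{\mathrm{st}}$ be the base change to $U$ of the stack of such $M$.

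For an effective divisor $E$ on $\PP^1_\kk$, let $\cB_E$ be the stack of $A|_E$-modules that are locally free of rank $h$ over both $\co_{C_i}|_E$. It is the quotient of $\GL_{2h}(\co_E)$ by the two groups $\GL_h(\co_{C_i}|_E)$, so it is smooth of dimension zero.

\begin{proposition}\label{prop:moduli}
The stack $\cM^{\mathrm{st}}$ has the following properties.
\begin{enumerate}
\item Every $A$-submodule of finite colength in a point of $\cM^{\mathrm{st}}$ is again a point of $\cM^{\mathrm{st}}$.
\item It is smooth and equidimensional, and $\cM^{\mathrm{st}}\to\cB_E$ is smooth if $\deg E\le2l_0$.
\item It is a $\mathbb G_m$-gerbe over an algebraic space $\cM$. The part $\cM^\delta$ on which $\deg M=\delta$ is proper over $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be any bundle of rank $2h$ with an action of $A/(P'(w))$, where $P'$ is a geometric point of $U$. Its generic fiber is a simple module, because the spectral curve is integral. Away from $\Xi$ it is locally free over the smooth curve $C_i$, and it has rank $h$ on every component because $z$ is generically invertible. Near $\Xi$ the algebra $A/(P'(w))$ is Azumaya over its center. Hence $M$ is a direct summand of the tensor product, over that center, of this algebra with $M$, and this tensor product is locally free over $C_i$. So local freeness is automatic, which proves (1).

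Let $\mathcal E_i\subset\mathcal E$ be the sheaves of $\co_{C_i}$-linear and of all endomorphisms of $M$. Stacks of vector bundles on curves are smooth. The obstruction to smoothness of $\cM^{\mathrm{st}}\to\cB_E$ is therefore the cokernel of
\[
H^1(\mathcal E_1(-E))\oplus H^1(\mathcal E_2(-E))\to H^1(\mathcal E(-E)).
\]
Its dual is the space of $\psi\in H^0(\mathcal E\otimes\Omega^1(E))$ orthogonal to $\mathcal E_1+\mathcal E_2$ under the trace. Such a $\psi$ satisfies $\psi x_i=\bar x_i\psi$, so $\psi=\lambda z$ with $\lambda$ in the function field of the spectral curve. If $\psi\ne0$, then $\det\psi=\pm\mathrm{Nm}(\lambda)^2\Delta$ is nonzero. It has odd order, and hence vanishes, at each simple zero of $\Delta$. But it is a section of a line bundle of degree $2h(\deg E-2)<4hl_0$. This contradiction proves smoothness, and Riemann--Roch shows that the dimension is constant.

Generic simplicity shows that the only endomorphisms of $M$ are scalars. It also shows that $\cM^\delta$ has finite type: a gap larger than $D$ in the splitting type of $M$ would give a proper subbundle stable under $x_1$ and $x_2$.

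It remains to check the valuative criterion. Over a discrete valuation ring, choose an $A$-stable lattice at the generic point of the special fiber of $\PP^1$, and extend reflexively to obtain a vector bundle. The lattice exists, and is unique up to scaling, because at that point the algebra is Azumaya over a discrete valuation ring with the same uniformizer as the base. The extension lies in $\cM^{\mathrm{st}}$ by the first paragraph.
\end{proof}

We now work over $\kk$, and describe some commuting automorphisms of $\cM$ over $U$. Let $\tau_1,\dots,\tau_h$ be the tensor products with the ideal sheaves of the $h$ sections over $\xi_*$. Each lowers $\delta$ by $2$. Let $z_\xi$ replace $M$ by $zM$ along $\cD_\xi$ and leave it unchanged elsewhere. The product of all the $z_\xi$ sends $M$ to $M\otimes\cL^{-2}$ with the conjugate actions of $x_1$ and $x_2$. This is an automorphism, and hence so is each $z_\xi$.

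\section{Hecke correspondences}

We construct operators on the cohomology of the fiber $\cM_P$, and compare the operator of dimension $2n+1$ with that of dimension one.

\subsection{A dimension estimate}

For $l\le l_0$, let $\cH_l$ be the reduced space of pairs $M'\subset M$ such that $Q=M/M'$ has length $l$, is supported on $\cD_0$, and has $Q_\xi\neq zQ_\xi$ at each point $\xi$ of its support. It is closed in a relative Quot scheme over $\cM$.

Call $M$ \emph{generic at} a point $\xi$ of $\cD_0$ if $\xi\ne0$, the zero of $\Delta$ at $\xi$ is simple, and the spectral curve has $h$ distinct points above $\xi$. In that case the completion of $M$ at $\xi$ decomposes as
\begin{equation}\label{generic}
M_{\xi,1}\oplus\dots\oplus M_{\xi,h},
\end{equation}
with $z$ invertible on all summands but the first. Put $\varpi=\pi-\xi$. The nonzero submodules of $M_{\xi,1}$ are the $z^iM_{\xi,1}$, and $z^2M_{\xi,1}=\varpi M_{\xi,1}$. Those of $M_{\xi,b}$, for $b>1$, are the $\varpi^iM_{\xi,b}$.

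Let $\cM^\circ\subset\cM$ be the locus where $M$ is generic at every point of $\cD_0$. It is the preimage of an open subset $U^\circ\subset U$.

\begin{proposition}\label{prop:dimension}
The subset $\cM^\circ$ is dense, and the part of $\cH_l$ over $\cM\smallsetminus\cM^\circ$ has dimension less than $\dim\cM$. Hence a class in $\CH_{\dim\cM}(\cH_l)$ is determined by its restriction over $\cM^\circ$.
\end{proposition}

The proof uses two lemmas. The first one fixes $Q$, and the second one lets it vary.

\begin{lemma}\label{lem:surjections}
Let $Q$ be an $A$-module of length $l\le l_0$, and let $E$ be twice its divisor on $\PP^1$. The stack $\cB_E(Q)$ of points of $\cB_E$ with a surjection onto $Q$ is empty, or irreducible of dimension zero. Its pullback to $\cM^{\mathrm{st}}$ is smooth over it, of dimension $\dim\cM^{\mathrm{st}}$.
\end{lemma}

\begin{proof}
A map is $A$-linear if and only if it is linear over both $\co_{C_i}$. Over an Artinian ring, the automorphisms of a free module act transitively on its surjections onto $Q$, with connected stabilizers. Over $\co_E$ the stabilizer has dimension $4h^2\deg E-2hl$, and over $\co_{C_i}|_E$ it has dimension $2h^2\deg E-hl$. If it is nonempty, $\cB_E(Q)$ is the quotient of the first stabilizer by the other two. The last claim follows from Proposition \ref{prop:moduli}.
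\end{proof}

\begin{lemma}\label{lem:punctual}
Fix $\xi\notin\Xi$ and a length $l$. The stack of $A$-modules $Q$ of length $l$, supported at $\xi$ and with $Q\neq zQ$, has dimension at most $-1$. If $\xi\neq0$, then outside a locus of dimension at most $-2$, every such $Q$ on which $w$ has at most $h$ eigenvalues is a quotient of a lattice of rank $2h$ that is generic at $\xi$.
\end{lemma}

\begin{proof}
First let $\xi=0$. The module $Q$ amounts to modules $Q_i$ over $\co_{K_i}\otimes\co_{\breve F}$, for $i=1,2$, and an $\co_{\breve F}$-linear isomorphism between them. Fixing the isomorphism classes of $Q_1$ and $Q_2$ gives finitely many irreducible strata, of dimensions
\[
\dim\End_{\co_{\breve F}}(Q)-\dim\End(Q_1)-\dim\End(Q_2).
\]
The first term is $\sum c_j^2$, where $c_j=\dim\pi^{j}Q/\pi^{j+1}Q$. For each $i$ there is a decomposition $c_j=c_j'+c_j''$ with $\dim\End(Q_i)=\sum(c_j'^2+c_j''^2)$. It comes from the two idempotents if $K_i$ is unramified, and from the filtration by a uniformizer if $K_i$ is ramified.

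So each stratum has dimension at most zero. Equality holds only if both $Q_i$ are sums of free modules modulo powers of $\pi$. Choose $t\in\kk$ with $m(t)$ a unit. The algebra $A\otimes\co_{\breve F}/(w-t)$ is $M_2(\co_{\breve F})$, so it has a lattice of rank two on which $z$ is invertible. Every stratum of dimension zero contains a sum of truncations of this lattice. The condition $Q\ne zQ$ therefore lowers its dimension.

Now let $\xi\neq0$, so that both covers split over $\kk[[\varpi]]$ and $m$ has two distinct roots modulo $\varpi$. Call these roots \emph{special}, and decompose $Q$ according to the eigenvalues $t$ of $w$.
\begin{itemize}
\item If $t$ is not special, Morita equivalence identifies its part with a finite $\kk[[\varpi]]$-module with a nilpotent endomorphism $w-t$.
\item If $t$ is special, $\varpi$ and $z^2=m(w)$ are coordinates at $(\xi,t)$. By \eqref{eichler} its part is a finite $\Z/2$-graded $\kk[[z]]$-module, with $z$ odd, together with a nilpotent graded endomorphism $\varpi$.
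\end{itemize}
In both cases the underlying module is a sum of uniserial modules, with finitely many possibilities. If there are $\mu$ summands, the nilpotent endomorphisms have codimension $\mu$ among all endomorphisms. The corresponding stratum then has dimension $-\mu$. A non-special eigenvalue contributes one more parameter, namely $t$. At least one special eigenvalue occurs, so the total dimension is at most $-1$.

Outside a locus of dimension at most $-2$, exactly one special eigenvalue occurs, every $\mu$ is $1$, and $\varpi$ acts on the special part as $z^2g(z^2)$ for a power series $g$ with $g(0)\ne0$. The special part is then a quotient of $\kk[[z]]$, with $\varpi$ acting by this series. This is a lattice of rank two on which $\det z$ has a simple zero. Each other part is a quotient of a lattice of rank two on which $w$ is a power series in $\varpi$. Add further lattices of rank two, with new non-special eigenvalues, until the rank is $2h$.
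\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dimension}]
Let $\cH_l'\subset\cH_l$ be the locus where $M$ fails to be generic at some point of the support of $Q$. Each nonzero point of the support has one parameter of freedom. By Lemma \ref{lem:punctual}, the stack of all possible $Q$ has dimension at most zero. It has dimension at most $-1$ where $0$ is in the support, or where some $Q_\xi$ lies in the exceptional locus of that lemma.

For every other $Q$ that occurs, genericity along the support is a nonempty open condition on the irreducible stack $\cB_E(Q)$. Lemma \ref{lem:surjections} now gives $\dim\cH_l'<\dim\cM$.

If $M$ is not generic at a point $\xi$ of $\cD_0$, the nonzero module $M_\xi/zM_\xi$ over the commutative ring $A/(z)$ has a quotient of length one. So $\cH_1'$ maps onto $\cM\smallsetminus\cM^\circ$, and $\cM^\circ$ is dense. By \eqref{generic} the map $\cH_l\smallsetminus\cH_l'\to\cM$ has finite fibers. The dimension bound follows.
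\end{proof}

\subsection{An algebra of operators}\label{ss:algebra}

Fix a prime $\ell\nmid q$. Since $\cM$ is smooth and each $\cM^\delta$ is proper over $U$, correspondences of dimension $\dim\cM$ in $\cM\times_U\cM$ act on $\bigoplus_\delta H^*(\cM_P^\delta,\overline\Q_\ell)$. The action depends only on their Chow classes, and respects composition \cite[\S A.4]{YZ}.

The $\tau_b$ all induce the same operator $\tau$, because they differ by elements of the connected group $\mathrm{Pic}^0$ of the spectral curve of $P$. For the same reason $\tau$ commutes with Frobenius. It commutes with all the correspondences below. Put
\[
V=\Big(\bigoplus_\delta H^*(\cM_P^\delta,\overline\Q_\ell)\Big)\Big/(\tau-1)\ \iso\ H^*(\cM_P^0,\overline\Q_\ell)\oplus H^*(\cM_P^1,\overline\Q_\ell).
\]
This space has finite dimension. Traces on it are alternating in the cohomological degree.

After a finite \'etale cover of $U^\circ$, the $v$ points $\xi$ of $\cD_0$ and the summands \eqref{generic} can be labelled. We obtain commuting automorphisms $\omega_\xi$ and $t_{\xi,b}$. The first replaces $M_{\xi,1}$ by $zM_{\xi,1}$, and the second replaces $M_{\xi,b}$ by $\varpi M_{\xi,b}$. Note that $t_{\xi,1}=\omega_\xi^2$. If $K_1$ is unramified, the idempotent $e\in\F_{q^2}\otimes\kk$ also gives a function $\varepsilon_\xi$ with values $\pm1$, namely the action of $1-2e$ on the line $M_{\xi,1}/zM_{\xi,1}$. It anticommutes with $\omega_\xi$.

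Put $\mathcal R=\Q\langle\omega,\varepsilon\rangle/(\varepsilon^2-1,\ \varepsilon\omega+\omega\varepsilon)$ if $K_1$ is unramified, and $\mathcal R=\Q[\omega]$ otherwise. Put
\[
\cS=(\mathcal R^{\otimes v})^{S_v}\ \supset\ \cS_0=\Q[\omega_1,\dots,\omega_v]^{S_v},
\]
graded by the degree in $\omega$. The algebra $\cS$ is finite over a finitely generated central subalgebra, so it is finitely presented. We choose $l_0\geq v+2h$ so that it has a homogeneous presentation in degrees at most $l_0$.

An element of $\cS$ of degree $l\le l_0$ defines a linear combination of correspondences that are finite \'etale over $\cM^\circ$. We take their closures in $\cH_l$. If $l+l'\le l_0$, the composite of classes on $\cH_l$ and $\cH_{l'}$ is a class on $\cH_{l+l'}$. By Proposition \ref{prop:dimension} it can be computed over $\cM^\circ$. So the defining relations of $\cS$ hold, and \emph{$\cS$ acts on $V$}, with elements of degree at most $l_0$ acting through the closures just defined. For example, $\prod\omega_\xi$ acts as the automorphism $z_0$.

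\subsection{Moving a modification}

Let $p_i=\sum_\xi\omega_\xi^i\in\cS_0$, and let $\mathbf e_j$ be the $j$th elementary symmetric polynomial. For $i\ge1$ and $0\le j\le h$ with $i+2j\le l_0$, let $\Theta(i,j)$ be the closure in $\cH_{i+2j}$ of
\[
\sum_\xi\omega_\xi^i\,\mathbf e_j(t_{\xi,1},\dots,t_{\xi,h}).
\]

\begin{proposition}\label{prop:moving}
The class $\Theta(i,j)$ acts on $V$ as $\binom hjp_i$.
\end{proposition}

\begin{proof}
For a parameter $u\in\mathbb A^1$ and a point $\xi$ of $\cD_0$, put $\xi'=u\xi+(1-u)\xi_*$. Consider the open subset of $U^\circ\times\mathbb A^1$ on which the spectral curve is \'etale above all the points $\xi'$. It contains $U^\circ\times\{0,1\}$. Over it, form the finite \'etale correspondence that chooses $\xi$, applies $\omega_\xi^i$, and tensors with the ideal sheaf of a set of $j$ points above $\xi'$.

Take its closure in the space of triples $(u,\xi,M'\subset M)$, with $M'$ of colength $i+2j$. This space is proper over $\mathbb A^1\times\cM$. The fibers of the closure at $u=1$ and $u=0$ are rationally equivalent cycles of dimension $\dim\cM$.

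Everywhere on the closure, $Q=M/M'$ is supported on $\{\xi,\xi'\}$ and $Q_\xi\neq zQ_\xi$, because these are closed conditions. The fiber at $u=1$ thus lies over $\cH_{i+2j}$. The fiber at $u=0$ lies over finitely many translates of spaces $\cH_l$ by monomials in $\tau_1,\dots,\tau_h$. By Proposition \ref{prop:dimension}, both are determined by their restrictions over $\cM^\circ$. They are therefore $\Theta(i,j)$ and $p_i\,\mathbf e_j(\tau_1,\dots,\tau_h)$. Each $\tau_b$ acts trivially on $V$.
\end{proof}

Let $\cJ$ be the kernel of the surjection $\cS\to\big((\mathcal R/(\omega^2-1))^{\otimes v}\big)^{S_v}$.

\begin{corollary}\label{cor:nilpotent}
The ideal $\cJ$ acts nilpotently on $V$.
\end{corollary}

\begin{proof}
Since $\prod_b(t_{\xi,b}-\omega_\xi^2)=0$, we have $\sum_{j=0}^h(-1)^j\Theta(i+2j,h-j)=0$ for $1\le i\le v$. By Proposition \ref{prop:moving}, the element $\sum_\xi\omega_\xi^i(1-\omega_\xi^2)^h$ acts as zero.

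A joint eigenvalue of $\cS_0$ on $V$ is a multiset $\{\lambda_1,\dots,\lambda_v\}$ in $\overline\Q_\ell$. It satisfies $\sum_a\lambda_a^i(1-\lambda_a^2)^h=0$ for $1\le i\le v$. By the Vandermonde determinant, each $\lambda_a$ is $0$ or $\pm1$. None is zero, because $z_0$ is invertible.

Hence the maximal ideal $\mathfrak m$ of $\Q[\omega_1^2,\dots,\omega_v^2]^{S_v}$ at $(1,\dots,1)$ acts nilpotently. It is central in $\cS$. Each $\omega_a^2-1$ is nilpotent in $\mathcal R^{\otimes v}/\mathfrak m\mathcal R^{\otimes v}$, and taking $S_v$-invariants is exact. So a power of $\cJ$ lies in $\mathfrak m\cS$.
\end{proof}

\subsection{Modifications of odd dimension}

Given $M'\in\cM$, let $G_0$ classify a leg $\xi\notin\Xi$ and a bundle $M\supset M'$ with $M/M'$ locally free of rank $2n+1$ and killed by $\pi-\xi$. Let $G_i$ classify the same data with $M$ stable under $\co_{C_i}$, together with a point of $C_i$ above $\xi$ and an intermediate bundle as in \S\ref{ss:cycles}. The three spaces are smooth over $\cM$.

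On $G_1\times_{G_0}G_2$ the quotient $M/M'$ is an $A$-module of odd dimension, so $\xi$ is a zero of $\Delta$. Let $\Hk_n$ be the open and closed part on which $\xi$ lies on $\cD_0$. It is a proper correspondence from $M$ to $M'$.

\begin{proposition}\label{prop:hecke}
The space $\Hk_n$ is a local complete intersection of pure dimension $\dim\cM$. Its fundamental class acts on $V$ as an element $H_n\in\cS_0$ with
\[
H_n\equiv\binom{h-1}{n}p_1\pmod{\cJ}.
\]
\end{proposition}

\begin{proof}
The expected dimension of the fiber product is $\dim\cM$, so for the first claim we need an upper bound. Fix $\xi$ and put $Q=M/M'$. For each $i$, the extra data on the vector space $Q$ are a point of $C_i$ above $\xi$, a subspace of dimension $n$, and an operator $x_i$ with prescribed scalar values on the subspace and the quotient. This is $2n(n+1)$ parameters. The stack of such $Q$ has dimension $4n(n+1)-(2n+1)^2=-1$. Letting $\xi$ vary and using Lemma \ref{lem:surjections} gives the bound.

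Now let $M\in\cM^\circ$, and decompose $Q$ according to \eqref{generic}. Its components for $b>1$ have dimension $0$ or $2$, so the first one has dimension $1$. The commutator $z$ kills a module of rank one, even over a nonreduced base. Thus the first component is $M_{\xi,1}/zM_{\xi,1}$, and this determines the leg, also to first order. The other components are determined by a subset of $\{2,\dots,h\}$ of size $n$. Every such quotient carries the extra data in exactly one way.

So $\Hk_n$ is unramified, hence \'etale, over $\cM^\circ$. There it equals
\[
\sum_\xi\omega_\xi\,\mathbf e_n(t_{\xi,2},\dots,t_{\xi,h})=\sum_{j=0}^n(-1)^j\sum_\xi\omega_\xi^{2j+1}\,\mathbf e_{n-j}(t_{\xi,1},\dots,t_{\xi,h}).
\]
By Proposition \ref{prop:dimension}, its class in $\cH_{2n+1}$ is $\sum_j(-1)^j\Theta(2j+1,n-j)$. By Proposition \ref{prop:moving} this acts as
\[
H_n=\sum_{j=0}^n(-1)^j\binom h{n-j}p_{2j+1}.
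\]
Finally $p_{2j+1}\equiv p_1$ modulo $\cJ$, and $\sum_{j=0}^n(-1)^j\binom h{n-j}=\binom{h-1}n$.
\end{proof}

\section{Proofs of the intersection formulas}

We express $I_\nn(P)$ as a trace on $V$, and then apply Proposition \ref{prop:hecke}.

\subsection{Uniformization}

For each closed point $\fp\neq0$ of $\PP^1_{\F_q}$ that is a zero of $\Delta$ at $P$ and is inert in $C_1$, choose one geometric point $\xi$ above it. Let $\theta_0$ be the product of the corresponding $z_\xi$. Put $\theta=\theta_0\tau_1^k$ with $k\in\Z$.

Let $\Fix_\nn$ be the space of chains $M_0\supset\dots\supset M_r$, whose $j$th step is a point of $\Hk_{n_j}$, such that
\[
M_0\in\cM^0\sqcup\cM^1,\qquad M_r=\theta(\Fr\,M_0)\ \text{ in }\cM .
\]
Here $k$ is chosen to make the degrees agree, and the space is empty if no such $k$ exists. The map $\Fix_\nn\to U$ factors through the discrete set $U(\F_q)$, and we keep only the part over $P$. It is proper. Let $\cT$ be the sum, over the $r$ steps, of the classes $\cT_{G_1/\cM}+\cT_{G_2/\cM}-\cT_{G_0/\cM}$.

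If $K_1$ is unramified, let $\nu(M)$ be the length of $e(M/zM)$ along $\cD_0$. This is locally constant on $\cM$, and over $\cM^\circ$ we have $\sum\varepsilon_\xi=v-2\nu$ and $\prod\varepsilon_\xi=(-1)^\nu$.

\begin{proposition}\label{prop:uniformization}
Each $Z(\beta)$ is a scheme, and $\Gamma\backslash Z(\beta)$ and $\Fix_\nn$ are projective. There is a constant $\kappa>0$, independent of $r$ and $\nn$, such that:
\begin{enumerate}
\item $\langle\Fix_\nn,\cT\rangle=\kappa\, I_\nn(P)$;
\item if $K_1$ is unramified, the number of $M\in\cM_P^0\sqcup\cM_P^1$ with $M=z_0\theta(\Fr\,M)$ for some $k$ and with $\nu(M)=\nu$ is $\kappa$ times the number of terms of \eqref{orbital} with that value of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\LL=\F_q(\pi)[T]/(P)$, a global field with constant field $\F_q$, and put $\breve\LL=\LL\otimes\kk$. Over $\breve\LL$ the algebra $A$ becomes $M_2(\breve\LL)$. Define global Frobenius structures on its simple module as in \S\ref{ss:frobenius}. Their classes form a torsor under $\breve\LL^\times/(\sigma-1)$. Lang's theorem for the Jacobian, and the fact that an invariant divisor class contains an invariant divisor, give an exact sequence
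\begin{equation}\label{reciprocity}
0\to\breve\LL^\times/(\sigma-1)\to\bigoplus_{\text{places of }\LL}\Z\xrightarrow{\ \text{sum}\ }\Z\to0 .
\end{equation}

At a closed point $\fp\ne0$, the automorphism $\theta$ acts on lattices as multiplication by an element $\theta_\fp$. For a local Frobenius structure $\beta$ at $\fp$, let $X_\fp$ be the set of $A$-lattices with $\Lambda=\theta_\fp\beta(\Lambda)$. We claim that $X_\fp$ is nonempty for exactly one class $\beta$. There is at most one, because all slopes of $\theta_\fp\beta$ must vanish. For existence, a central factor of $\theta_\fp$ can be absorbed into $\beta$, and three cases remain.
\begin{itemize}
\item If $\Delta\neq0$ at $\fp$, the completion of $A_P$ is Azumaya, hence a matrix algebra. Use its standard lattice.
\item If $\Delta=0$ at $\fp$ and $\fp$ splits in $C_1$, use the left ideal generated by $e$.
\item If $\Delta=0$ at $\fp$ and $\fp$ is inert in $C_1$, work at the chosen geometric point, and let $\Lambda$ be the left ideal generated by $e$. The operator $\sigma^{\deg\fp}$ followed by right multiplication by $z^{-1}$ carries $\Lambda$ to $z^{-1}\Lambda$. Take this for $\beta^{\deg\fp}$.
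\end{itemize}
For this class, let $\Gamma_\fp$ be generated by uniformizers of the factors of $\LL_\fp$. The set $\Gamma_\fp\backslash X_\fp$ is finite, is independent of $k$, and is a point for almost all $\fp$. Let $X^0$ be the restricted product of the $X_\fp$.

Increasing $k$ by one changes the required local class by $\pm1$ at one place of $\LL$. By \eqref{reciprocity}, for each class $\beta$ at $0$ there are a unique $k$ and a unique global class that localizes to $\beta$ at $0$ and to the required class at every $\fp\neq0$. Choose an idele $\gamma$ of degree one, which we use to move $\deg M_0$ into $\{0,1\}$. Gluing lattices gives a morphism
\begin{equation}\label{gluing}
\bigsqcup_\beta\ \LL^\times\gamma^\Z\backslash\big(Z(\beta)\times X^0\big)\to\Fix_\nn .
\end{equation}
The group acts freely modulo $\F_q^\times$, which acts trivially.

The map \eqref{gluing} is bijective on $\kk$-points, since the generic fiber of a fixed point carries a global Frobenius structure. It is formally \'etale, because deformations on both sides are described by \eqref{rigidity}, and modifications with nilpotent legs depend only on the completion at $0$. It also matches the two classes $\cT$.

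The groups $\LL^\times\gamma^\Z$ and $\Gamma\times\bigoplus\Gamma_\fp$ are discrete and cocompact in the ideles. They are therefore commensurable modulo any compact open subgroup, and a small one acts trivially on $Z_{\mathrm{red}}\times X^0$. By Lemma \ref{lem:bounded} the reduced source of \eqref{gluing} is proper. On reduced spaces the map is thus proper, unramified and bijective, hence an isomorphism. Being formally \'etale, \eqref{gluing} is itself an isomorphism.

It follows that $Z$ is a scheme with proper quotient by $\Gamma$, and that a small compact open subgroup acts trivially on $Z\times X^0$. The determinant line bundles of the lattices give a line bundle on $Z$ that is ample on every irreducible component. A power of it descends to $\Gamma\backslash Z$, since the obstruction is a commutator pairing with values in the torsion group $\kk^\times$. This proves projectivity.

By \eqref{siebert} and multiplicativity in \'etale covers, (1) holds with
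\[
\kappa=\kappa_0\prod_{\fp\neq0}\#(\Gamma_\fp\backslash X_\fp),
\]
where $\kappa_0$ is the ratio of the indices of our two discrete groups modulo a small compact open subgroup.

For (2), repeat the argument with $r=0$ and with $z_0\theta$ in place of $\theta$. At $0$ we now count $A$-lattices with $\Lambda=z\beta(\Lambda)$, and exactly one class $\beta$ has any. The operator $z\beta$ has slope zero. It commutes with $w$, $z$ and $e$, since $z$ and $\beta$ each exchange $e$ and $1-e$. So these lattices descend to lattices over $\co_F$ for the algebra \eqref{eichler}. The map $\Lambda\mapsto(e\Lambda,\ z(1-e)\Lambda)$ identifies them with the pairs in \eqref{orbital}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We use the following trace formula \cite[Proposition A.12]{YZ}. Let $W$ be a smooth separated equidimensional algebraic space over $\F_q$, proper over $U$, and let $\zeta\in\CH_{\dim W}(W\times_UW)$. Then the part over $P\in U(\F_q)$ of the intersection of $\zeta$ with the graph of Frobenius has degree $\Tr(\Fr^*\circ\zeta,H^*(W_P))$. Both numbers are unchanged by Galois conjugation of $\zeta$. By averaging, the formula also holds for classes defined over $\kk$.

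The space $\Fix_\nn$ is the pullback of the local complete intersection $\prod\Hk_{n_j}$ along the graph of a map $\cM^r\to\cM^r$ from sources to targets. The normal bundle of this graph is the tangent bundle of the targets. So the Gysin pullback of the fundamental class is the virtual class of a perfect obstruction theory with virtual tangent class $\cT$ \cite[Proposition 5.10]{BF}.

Put $\phi=\Fr^*\circ\theta_*^{-1}$, whose action on $V$ does not depend on $k$. Siebert's formula, Proposition \ref{prop:uniformization} and the trace formula give
\begin{equation}\label{trace}
\kappa\,I_\nn(P)=\Tr(\phi\,H_{n_1}\cdots H_{n_r},V).
\end{equation}
If no $k$ makes the degrees agree, the operator changes the parity of $\delta$, and both sides vanish.

The operator $\phi$ commutes with $\cS_0$. Indeed, the cycles defining $\cS_0$ are defined over $\F_q$ and are invariant under $\theta$. By Corollary \ref{cor:nilpotent}, $\Tr(\phi\,y,V)=0$ for $y\in\cS_0\cap\cJ$. Proposition \ref{prop:hecke} now gives
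\[
\kappa\,I_\nn(P)=\prod_j\binom{h-1}{n_j}\cdot\Tr(\phi\,p_1^r,V)=\prod_j\binom{h-1}{n_j}\cdot\kappa\,I^{(r)}(P),
\]
which is part (1).

Suppose that $K_1$ is unramified. Frobenius exchanges $e$ and $1-e$. Conjugation by $\phi$ therefore acts on $\cS$ by $\omega\mapsto\omega$ and $\varepsilon\mapsto-\varepsilon$. Conjugation by $z_0=\prod\omega_\xi$ does the same, so $\phi_0=\phi z_0^{-1}$ commutes with $\cS$. By Corollary \ref{cor:nilpotent}, $y\mapsto\Tr(\phi_0y,V)$ is a trace function on
\[
\cS/\cJ\iso(M_2(\Q)^{\otimes v})^{S_v}.
\]
In $\mathcal R/(\omega^2-1)\iso M_2(\Q)$, the elements $\omega$ and $\varepsilon$ are conjugate under some $g\in\GL_2(\Q)$. Conjugating by $g^{\otimes v}$, we find
\[
\Tr(\phi\,p_1^r)=\Tr\Big(\phi_0\prod\omega_\xi\,\big(\textstyle\sum\omega_\xi\big)^r\Big)=\Tr\Big(\phi_0\prod\varepsilon_\xi\,\big(\textstyle\sum\varepsilon_\xi\big)^r\Big).
\]
The right side is $\sum_\nu(-1)^\nu(v-2\nu)^r\,\Tr(\phi_0,V_\nu)$, where $V_\nu$ is the cohomology of the locus $\nu(M)=\nu$. The graph of an automorphism meets the graph of Frobenius transversally. So $\Tr(\phi_0,V_\nu)$ is the number of points counted in Proposition \ref{prop:uniformization}(2). Dividing by $\kappa$ gives
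\[
I^{(r)}(P)=\sum_{m(w)\Lambda\subset\Lambda'\subset\Lambda}(-1)^\nu(v-2\nu)^r,
\]
which is part (2). \qed

\subsection{Proof of Theorem \ref{thmA}}\label{ss:proofA}

Let $(N,\beta)$ be the isocrystal of $\mathscr G$, so that $\beta$ has degree $2n+1$. As $L$ is a field, there is exactly one class of Frobenius structure of each odd degree. Let $\beta'$ be the one of degree one. Its slope decomposition is stable under $B$, and $\beta'$ permutes the factors of $\breve L$ transitively. So it has the single slope $1/2h$, and is the isocrystal of a one-dimensional formal module $\mathscr G'$.

The endomorphism algebra of $\mathscr G'$ is a division algebra containing $B$. Hence $P\in\co_F[T]$, and we obtain a pair $(\Phi_1',\Phi_2')$ for $\mathscr G'$ with the same invariant polynomial as $(\Phi_1,\Phi_2)$.

Take $r=1$. Only $\beta$ contributes to $I_{(n)}(P)$, and only $\beta'$ contributes to $I_{(0)}(P)$. The groups $\pi^\Z$ and $\Gamma$ are commensurable modulo units that act trivially. So $\pi^\Z\backslash Z$ is projective, and passing from $\Gamma$ to $\pi^\Z$ multiplies the Euler characteristic by the ramification index of $L/F$. Theorem \ref{thmB}(1) therefore gives
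\[
I(\Phi_1,\Phi_2)=\binom{h-1}n\,I(\Phi_1',\Phi_2').
\]

For $\mathscr G'$, the space $\pi^\Z\backslash X$ is a disjoint union of $2h$ Lubin--Tate spaces. Each is the deformation space of a formal module whose endomorphism ring is the maximal order, and so contains $\co_{K_1}$ and $\co_{K_2}$. In each of them, $Y_i$ is the locus where the action of $\co_{K_i}$ lifts. By \cite[Theorem A]{HL}, the intersection in each component is Artinian of length
\[
c(0)\cdot|d_1d_2|^{-h^2/2}\int_{\GL_{2h}(\co_F)}\frac{dg}{|R(g)|},
\]
a number that depends only on the invariant polynomial. The higher Tor sheaves vanish, because $Y_1$ and $Y_2$ are regular and meet properly. So this length is $I(\Phi_1',\Phi_2')$. \qed

\appendix

\section{Comparison with earlier work}\label{appendix}

\subsection{The orbital integral of Howard and Li}

Assume that $K_1$ is unramified, and use the notation $K_0=F\times F$ and $K_3\subset K_1\otimes K_2$ of \cite{HL}. The element $x_3=x_1\otimes\bar x_2+\bar x_1\otimes x_2$ is a root of $m$. Comparing discriminants shows that it generates $\co_{K_3}$.

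With $x_0=(0,1)$, formula \eqref{m} for the pair $(x_0,x_3)$ gives the same polynomial $m$. So the order generated by $\co_{K_0}$ and $\co_{K_3}$ is \eqref{eichler}. The calculation in \cite[\S 5.2]{HL} shows that a pair $(\Phi_0,\Phi_3)$ in $M_{2h}(F)$ matches $(\Phi_1,\Phi_2)$ exactly when it has the same polynomial $P$.

For such a pair, the integral $O_{(\Phi_0,\Phi_3)}(\mathbf 1;s,\eta)$ of \cite[Definition 3.2.4]{HL} is a sum over $\Gamma$-orbits of lattices stable under both embeddings. These are the pairs $\Lambda'\subset\Lambda$ of \eqref{orbital}. Up to a constant sign and a constant power of $q^s$, the weight $|h_0|^s\eta(h_3)$ of such a lattice is $(-q^s)^\nu$, for a suitable labelling of the idempotents. Hence
\[
O(P,s)=\pm q^{js}\,O_{(\Phi_0,\Phi_3)}(\mathbf 1;-2s,\eta)
\]
for an integer $j$. For $r=1$, the factor $2$ reflects the fact that our cycle $Y_1$ allows both embeddings of the residue field of $K_1$ into $\kk$, whereas \cite[\S 4.5]{HL} fixes one.

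\end{document}
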